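\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\p}{{\rm P}}
\newcommand{\np}{{\rm NP}}
\newcommand{\posslp}{{\rm PosSLP}}
\newcommand{\elec}{\ensuremath{\mathcal{E}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{proofs}{\noindent{\bf Proof.}\hspace*{1em}}{\hfill$\Box$\bigskip}

\newcommand{\prob}[3]{
\begin{description}
  \item[Name:] #1
  \item[Given:] #2
  \item[Question:] #3
\end{description}}

\title{The Complexity of Fractional Vote Transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Many proportional election systems, including the single transferable vote (STV), pass on the surplus of an elected candidate by scaling down the weights of the votes that elected that candidate. Such a count takes polynomially many arithmetic operations, and so these systems are generally classified as polynomial-time. We ask whether this classification survives when the lengths of the fractions are taken into account. We show that the weights can need exponentially many digits, and that winner determination for STV with exact fractional transfers is polynomial-time equivalent to PosSLP, the problem of deciding the sign of an integer given by an arithmetic circuit. PosSLP is not known to be in the polynomial hierarchy, and it is at least as hard as comparing sums of square roots. Our hardness result does not depend on tie-breaking, uses only the top three positions of each vote, and holds even for the task of naming slightly more than half of the winners. We obtain the same equivalence for the Enestr\"om--Phragm\'en method and for the Expanding Approvals Rule, and we obtain hardness for Meek's method. In contrast, STV winners can be computed in polynomial time if there are logarithmically many seats, if no decision in the count is extremely close, or if the surplus is shared additively.
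\end{abstract}

\section{Introduction}\label{sec:intro}

The single transferable vote (STV) is the best-known way to elect a proportional committee from ranked ballots (see, e.g.,~\cite{Tid95,EFSS17}). A candidate who collects a quota $q$ of votes is elected, and the votes that the candidate did not need move on to their next choices. In the fractional version of STV, if the candidate holds votes of total weight $t$, then each of these votes continues with its weight multiplied by $(t-q)/t$. This is known as the weighted inclusive Gregory method~\cite{FM03}. The same update is used in the Enestr\"om--Phragm\'en method for approval ballots~\cite{CMS19,BFJL24} and in the Expanding Approvals Rule of Aziz and Lee~\cite{AL20}.

The first computational question about an election system is how hard it is to find its winners. Systems of this kind are usually regarded as polynomial-time (see, e.g.,~\cite{AL20,BFJL24}), and this is correct if an arithmetic operation counts as one step. However, every transfer divides by a sum of earlier weights, and so every transfer can double the length of the fractions. Election laws avoid the issue by rounding. For example, Scottish local elections keep five decimal places. But rounding defines a different election system. To the best of our knowledge, the complexity of the exact systems has not previously been determined.

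We settle this question by showing that the winner problem for STV is polynomial-time equivalent to \posslp\ (Theorem~\ref{t:stv}). This is the problem of deciding whether a given sequence of additions, subtractions, and multiplications computes a positive integer. Allender et al.~\cite{ABKM09} introduced it and showed that it captures polynomial-time computation with unit-cost exact arithmetic. So a polynomial-time algorithm for STV winners, whether or not it ever writes down a weight, would remove the unit-cost assumption from all such computations. In particular, it would put the sum-of-square-roots problem in \p. Even membership of that problem in \np\ is a question that goes back to Garey, Graham, and Johnson~\cite{GGJ76}.

The difficulty is not confined to one marginal seat. Unless $\posslp \in \p$, every polynomial-time election system, and so every rounded version of STV, disagrees with exact STV on at least a $1/2-\epsilon$ fraction of the seats in some elections (Theorem~\ref{t:approx}). Our construction also applies to Meek's method~\cite{Mee69,HWW87}, and it can be modified to classify the Enestr\"om--Phragm\'en method and the Expanding Approvals Rule (see Section~\ref{sec:other}). We complement these results with three polynomial-time cases (see Section~\ref{sec:easy}).

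Earlier hardness results for STV have different sources. Bartholdi and Orlin~\cite{BO91} show that manipulation is \np-complete, and Conitzer, Rognlie, and Xia~\cite{CRX09} show that it is \np-complete to decide whether a candidate wins for some way of breaking ties. With fixed tie-breaking, Csar et al.~\cite{CLPS17} show that the winner problem is \p-complete. All three results concern a single seat, where no surplus is transferred. In our elections there is nothing to choose or to search for, and the hardness comes from the transfers alone.

Our reductions use two known ideas from the study of real computation. Repeated squaring yields doubly exponentially small numbers (see, e.g., Etessami and Yannakakis~\cite{EY10}), and on such numbers the second-order term of a curved function can stand in for multiplication (see Miltzow and Schmiermann~\cite{MS21}). An election gives us less to work with than those settings do. A transfer is increasing in every weight, so we cannot subtract, and we have no exact control over the values around which we expand. Lemma~\ref{l:sim} shows that neither is needed.

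We note two limits of our results. Hardness for \posslp\ is not known to imply \np-hardness. And for Meek's method we prove only the lower bound.

\section{Preliminaries}\label{sec:prelim}

An {\em election} consists of a set of candidates $C$, a list $V$ of $n$ votes, and a number of seats $k \le \|C\|$. Unless stated otherwise, a vote is a linear order over $C$. We write $(a > b > \cdots)$ for a vote that starts with $a$ and $b$ and continues arbitrarily. The {\em quota} $q$ is the Hare quota $n/k$, the Droop quota $\lfloor n/(k+1) \rfloor + 1$, or the unrounded Droop quota $n/(k+1)$. Our results hold for each of the three, except where we say otherwise.

Every vote starts with weight 1. To {\em transfer} a set of votes of total weight $t \ge q$ is to multiply the weight of each of them by $1 - q/t$. Note that this lowers their total weight by exactly $q$.

\subsection{Election Systems}

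{\em STV} proceeds in rounds. A candidate who has been neither elected nor eliminated is {\em continuing}. Each vote is held by its highest-ranked continuing candidate, and the {\em tally} of a candidate is the total weight of the votes that they hold. If the number of continuing candidates equals the number of open seats, they are all elected. Otherwise, if some tally is at least $q$, a candidate with highest tally is elected and their votes are transferred. Otherwise, a candidate with lowest tally is eliminated. The count stops when $k$ candidates have been elected.

For example, take two seats, six votes $(a > b > c)$, one vote $(b > c > a)$, and two votes $(c > b > a)$. The Droop quota is 4. So $a$ is elected, and six votes move to $b$ with weight $1/3$ each. Now $b$ has tally 3 and $c$ has tally 2, so $c$ is eliminated and $b$ takes the second seat.

{\em Meek's method} computes the tallies differently. Each candidate has a {\em keep value}, which is 1 for continuing candidates and 0 for eliminated candidates. A vote visits the candidates in its order, and each of them keeps that fraction of the weight that arrives. After every decision, the keep values of the elected candidates are reset so that each of them keeps a total of exactly $q$~\cite{HWW87}.

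In the {\em Enestr\"om--Phragm\'en method} each vote is a set of approved candidates. In each of $k$ rounds we elect a not yet elected candidate whose approving votes have the highest total weight $t$. These votes are transferred if $t \ge q$, and get weight 0 otherwise.

The {\em Expanding Approvals Rule} (EAR) proceeds in stages $j = 1, \ldots, \|C\|$. In stage $j$ each vote {\em supports} its top $j$ candidates. As long as there is an open seat and a not yet elected candidate whose supporting votes have total weight at least $q$, one such candidate is elected and these votes are transferred.

We assume that ties, and the choices in EAR, are resolved by a given order over the candidates. None of our hardness results depends on this order. For each of these systems $\elec$ we study the following problem.

\prob{\elec-Winner}
{An election $(C,V,k)$ and a candidate $p \in C$.}
{Is $p$ among the candidates elected by \elec?}

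\subsection{Computational Complexity}

A {\em straight-line program} of length $D$ defines integers $z_0 = 1, z_1, \ldots, z_D$, where each $z_i$ with $i \geq 1$ is the sum, the difference, or the product of two earlier terms. It computes $z_D$.

\prob{\posslp}
{A straight-line program that computes an integer $N$.}
{Is $N > 0$?}

\posslp\ is in the counting hierarchy, and comparing a sum of square roots of integers to an integer is in $\p^{\posslp}$~\cite{ABKM09}. B\"urgisser and Jindal~\cite{BJ24} show that, under a conjecture about radicals of polynomials, $\posslp \in {\rm BPP}$ implies $\np \subseteq {\rm BPP}$. We call a problem {\em \posslp-hard} if \posslp\ polynomial-time many-one reduces to it, and {\em \posslp-equivalent} if in addition it is in $\p^{\posslp}$.

The upper bounds follow from the standard simulation in~\cite{ABKM09}.

\begin{observation}\label{o:upper}
The winner problems for STV, Enestr\"om--Phragm\'en, and EAR are in $\p^{\posslp}$.
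\end{observation}

\begin{proofs}
Each count uses polynomially many arithmetic operations and comparisons, and divides only by positive numbers. We maintain one straight-line program and represent each rational number by two of its terms, a numerator and a positive denominator. An operation appends a constant number of terms. To decide whether $a/b > c/d$, we ask the oracle whether $ad - bc > 0$.
\end{proofs}

\section{Transfers as Arithmetic}\label{sec:circuits}

What can a single transfer compute? Suppose that a candidate is elected while holding $F > q$ votes of weight 1, together with a few votes of total weight $s$ that come from earlier transfers. Then each of the $F$ votes leaves with weight
\begin{equation}\label{e:f}
f(s) = 1 - \frac{q}{F+s}.
\end{equation}
So we can view the candidate as a gate that adds its inputs, applies $f$, and hands out $F$ copies of the result.

Call a three times continuously differentiable function $f: [0,4] \rightarrow (0,1)$ {\em admissible} if, everywhere on $[0,4]$,
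\[0 < f' \le 1/4, \qquad 0 < -f'' \le f', \qquad |f'''| \le -f''.\]
The last two conditions imply that $\ln f'$ and $\ln |f''|$ are 1-Lipschitz. The function in~(\ref{e:f}) is admissible whenever $0 < q < F$ and $F \ge 4$, since $f'(s) = q/(F+s)^2 < 1/F$, $-f''(s)/f'(s) = 2/(F+s)$, and $|f'''(s)/f''(s)| = 3/(F+s)$.

A {\em transfer circuit} consists of gates arranged in nonempty levels $1, \ldots, L$. Each gate has a list of at most four inputs, all from the preceding level. Repetitions are allowed, and the list may be empty. Two distinct gates $y^+$ and $y^-$ in level $L$ are the outputs. Given admissible functions $f_1, \ldots, f_L$, the value of a gate in level $\ell$ is $f_\ell$ applied to the sum of the values of its inputs. We use the same name for a gate and its value when no confusion can arise.

The following lemma is the core of all of our reductions. It is important that the circuit does not depend on the functions, since these will in turn depend on the size of the circuit.

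\begin{lemma}\label{l:sim}
Given a straight-line program that computes $N$, we can construct in polynomial time a transfer circuit such that, for all admissible $f_1, \ldots, f_L$, we have $y^+ > y^-$ if $N > 0$ and $y^+ < y^-$ if $N \le 0$.
\end{lemma}

\begin{proofs}
A {\em pair} $A = (A^+, A^-)$ consists of two, possibly equal, gates in the same level. We store numbers in the differences $\Delta A = A^+ - A^-$.

\smallskip
\noindent
{\bf One Step.}
Let $A_1, A_2, A_3, A_4$ be pairs in the same level, and let $f$ and $h$ be the functions of the next two levels. With eight gates in the first of these levels and two gates in the second, we compute the pair $Z = (h(S^+), h(S^-))$, where
\begin{align*}
S^+ &= f(A_1^+ + A_2^-) + f(A_1^- + A_2^+) + f(A_3^+ + A_4^-) + f(A_3^- + A_4^+),\\
S^- &= f(A_1^+ + A_2^+) + f(A_1^- + A_2^-) + f(A_3^+ + A_4^+) + f(A_3^- + A_4^-).
\end{align*}
The terms involving $A_1$ and $A_2$ contribute
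\[-\int_{A_1^-}^{A_1^+}\!\int_{A_2^-}^{A_2^+} f''(s+t)\,dt\,ds\]
to $S^+ - S^-$, and similarly for $A_3$ and $A_4$. So by the mean value theorem,
\begin{equation}\label{e:step}
\Delta Z = h'(\xi)\,\big(|f''(\eta)|\,\Delta A_1 \Delta A_2 + |f''(\eta')|\,\Delta A_3 \Delta A_4\big).
\end{equation}
Here $\xi$ lies between $S^-$ and $S^+$, $\eta$ is the sum of a number between $A_1^-$ and $A_1^+$ and a number between $A_2^-$ and $A_2^+$, and $\eta'$ is such a sum for $A_3$ and $A_4$.

This is a sum of two products, except that the coefficients vary from one use of the step to another. We will make the differences so small that, within a level, the coefficients are almost the same.

\smallskip
\noindent
{\bf A Small Difference.}
Extend the program so that it computes $2N-1$. This integer is nonzero, and it is positive if and only if $N > 0$. Let $D \ge 1$ be the length of the extended program.

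Level 1 of our circuit has one gate, with value $f_1(0)$. Level 2 has the pair $(f_2(f_1(0)), f_2(0))$, whose difference is in $(0,1/4]$. If we apply the step above to four copies of a pair with difference $\Delta > 0$, then by~(\ref{e:step}) the new difference is in $(0,\Delta^2]$. So after $r$ such {\em squarings} the difference is in $(0, 4^{-2^r}]$. We take $r = D+1$ and obtain a pair $(\alpha,\beta)$ with
\[0 < \epsilon := \alpha - \beta \le 16^{-2^D}.\]

\smallskip
\noindent
{\bf The Whole Program.}
For $0 \le j \le D$, let {\em layer} $j$ be the list of integers $-1, 0, 1, z_1, \ldots, z_j$. Every entry of layer $j+1$ can be written as $a_1a_2 + a_3a_4$ with $a_1, \ldots, a_4$ from layer $j$. We use $a \cdot 1 + 0 \cdot 0$ to copy, $a \cdot 1 + b \cdot (\pm 1)$ to add or subtract, and $a \cdot b + 0 \cdot 0$ to multiply. Represent the entries $-1$, $0$, and $1$ of layer 0 by the pairs $(\beta,\alpha)$, $(\beta,\beta)$, and $(\alpha,\beta)$. Represent each entry of each later layer by applying the step above to the corresponding four pairs. The outputs $(y^+,y^-)$ are the pair for $z_D$ in layer $D$. The circuit has $O(D^2)$ gates.

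Let $\mu_0 = \beta$ and $\lambda_0 = \epsilon$. If $f$ and $h$ are the functions used to go from layer $j$ to layer $j+1$, let
\[\mu_{j+1} = h(4f(2\mu_j)), \qquad \lambda_{j+1} = h'(4f(2\mu_j))\,|f''(2\mu_j)|\,\lambda_j^2 > 0.\]
These numbers are used only in the analysis. For an entry $a$ of layer $j$ with pair $A$, let $\widehat{a} = \Delta A/\lambda_j$. Let $B_j = 14^{2^j-1}$, so that $B_0 = 1$ and $B_{j+1} = 14B_j^2$. We claim that, for every such entry,
\begin{enumerate}
\item $|A^+ - \mu_j| \le \epsilon$ and $|A^- - \mu_j| \le \epsilon$, and
\item $|a| \le B_j$, $|\widehat{a}| \le B_j$, and $|\widehat{a} - a| \le \epsilon B_j$.
\end{enumerate}
Both statements hold in layer 0, where $\widehat{a} = a$. Assume that they hold in layer $j$, and consider an entry $z = a_1a_2 + a_3a_4$ of layer $j+1$.

The eight arguments of $f$, and also $\eta$ and $\eta'$, are within $2\epsilon$ of $2\mu_j$. Since $f' \le 1/4$, each of the eight values is within $\epsilon/2$ of $f(2\mu_j)$. So $S^+$, $S^-$, and $\xi$ are within $2\epsilon$ of $4f(2\mu_j)$. Since $h' \le 1/4$, the first statement follows.

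Since $\ln h'$ and $\ln |f''|$ are 1-Lipschitz, dividing~(\ref{e:step}) by $\lambda_{j+1}$ gives
\[\widehat{z} = \theta\,\widehat{a}_1\widehat{a}_2 + \theta'\,\widehat{a}_3\widehat{a}_4, \qquad \text{with } \theta, \theta' \in [e^{-4\epsilon}, e^{4\epsilon}].\]
As $\epsilon \le 1/256$, both $\theta$ and $\theta'$ are within $5\epsilon$ of 1. So $|z| \le 2B_j^2$ and $|\widehat{z}| \le 3B_j^2$. In addition,
\[|\theta\,\widehat{a}_1\widehat{a}_2 - a_1a_2| \le |\theta-1|\,|\widehat{a}_1\widehat{a}_2| + |\widehat{a}_1 - a_1|\,|\widehat{a}_2| + |a_1|\,|\widehat{a}_2 - a_2| \le 7\epsilon B_j^2.\]
The same bound holds for the other product, and so $|\widehat{z} - z| \le \epsilon B_{j+1}$. This proves the claim.

Finally, $\epsilon B_D < 1$ and $z_D$ is a nonzero integer. So $\widehat{z}_D = (y^+ - y^-)/\lambda_D$ has the same sign as $z_D$.
\end{proofs}

\section{The Single Transferable Vote}\label{sec:stv}

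We can now state our main result.

\begin{theorem}\label{t:stv}
STV-Winner is \posslp-equivalent, and Meek-Winner is \posslp-hard.
\end{theorem}

To prove this theorem we need an election that evaluates the gates of a transfer circuit in the right order. We keep each gate below the quota until its turn, and then lift it above the quota by eliminating a helper candidate. The lemma below also lets the comparison of the two outputs decide many seats at once.

\begin{lemma}\label{l:election}
Given a transfer circuit with $G \ge 20$ gates and an integer $R \ge 1$, we can construct in time polynomial in $G$ and $R$ an election with $k < R + 2G$ seats and with candidates $a_1, b_1, \ldots, a_R, b_R$, among others, such that the following holds for a suitable admissible $f = f_1 = \cdots = f_L$, both for STV and for Meek's method.
\begin{enumerate}
\item If $y^+ > y^-$, then every $a_j$ is elected and every $b_j$ is eliminated.
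\item If $y^+ < y^-$, then every $b_j$ is elected and every $a_j$ is eliminated.
\end{enumerate}
\end{lemma}

\begin{proofs}
Number the gates $g_1, \ldots, g_G$ in order of level, and let $u = G + 6R^2$. For each $i$ we have a candidate $g_i$, a {\em trigger} $e_i$, and a {\em sink} $s_i$. Together with the $a_j$ and $b_j$, this gives $3G + 2R$ candidates. The votes are as follows.
\begin{itemize}
\item For each $i$, there are $6u + i$ votes $(e_i > g_i > s_i > \cdots)$.
\item For each $i$, there are $18u - i$ votes that rank $g_i$ first. For each occurrence of $g_i$ as an input of a gate $g_j$, one of them is $(g_i > g_j > s_j > \cdots)$. If $g_i$ is $y^+$, one of them is $(g_i > a_1 > s_1 > \cdots)$, and if $g_i$ is $y^-$, one of them is $(g_i > b_1 > s_1 > \cdots)$. This accounts for at most $4G + 1$ votes. The others are $(g_i > s_i > \cdots)$.
\item For each $i$, there are $12u$ votes $(s_i > \cdots)$.
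\item For each $j$, there are $10u + 2j$ votes that rank $a_j$ first. If $j < R$, one of them is the {\em signal vote} $(a_j > b_{j+1} > s_1 > \cdots)$. The others are $(a_j > b_j > s_1 > \cdots)$. We have the same votes with the letters $a$ and $b$ exchanged.
\end{itemize}
So far there are $n_0 = 36uG + 20uR + 2R(R+1)$ votes. Let $k = \lceil n_0/(20u) \rceil$, and note that $R + G < k < R + 2G$. We want the quota to be $q = 20u$. For the Hare, Droop, and unrounded Droop quotas, this holds when the number of votes is $kq$, $(k+1)q - 1$, and $(k+1)q$, respectively. So we need to add fewer than $40u$ votes. Since $G \ge 20$, we can do so by adding at most $2u$ votes $(s_i > \cdots)$ for each $i$. Let
\[f(s) = 1 - \frac{20u}{24u + s}.\]

We first consider STV. In the rounds described below, at most $R + G$ candidates are elected and at most $R + G$ are eliminated. So there is always an open seat, and there are always more continuing candidates than open seats.

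\smallskip
\noindent
{\bf Evaluating the Circuit.}
We show by induction on $i$ that round $2i-1$ eliminates $e_i$, that round $2i$ elects $g_i$, and that the transfer in round $2i$ multiplies the weights by the value of gate $g_i$. Assume that this holds for all smaller indices. Before round $2i-1$, the tallies are as follows.
\begin{itemize}
\item A continuing trigger $e_j$ has tally $6u + j \le 7u$.
\item A continuing candidate $g_j$ has a tally between $17u$ and $18u + 4$.
\item Every $a_j$ and $b_j$ has a tally between $10u$ and $11u$.
\item A sink $s_j$ has a tally between $12u$ and $18u + 4$, since it starts with at most $14u$ and has received at most the surplus of $g_j$, which is at most $4u + 4$.
\end{itemize}
So no candidate reaches the quota, and $e_i$ has the unique lowest tally and is eliminated. Now $g_i$ holds $24u$ votes of weight 1. It also holds one vote for each of its inputs, and the weight of that vote is the value of that input. If these values sum to $s$, the tally of $g_i$ is $24u + s$. So $g_i$ is elected, and the weights of its votes are multiplied by $f(s)$, as required.

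\smallskip
\noindent
{\bf Spreading the Result.}
After round $2G$, the continuing candidates are the sinks and the $a_j$ and $b_j$. The tally of $a_1$ is $10u + 2 + y^+$ and the tally of $b_1$ is $10u + 2 + y^-$. By symmetry, we may assume that $y^+ > y^-$.

We show by induction on $j$ that before round $2G + 2j - 1$ the tallies of $a_j$ and $b_j$ are in $[10u + 2j, 10u + 2j + 1]$, with that of $b_j$ strictly lower, and that the next two rounds eliminate $b_j$ and elect $a_j$. At this point every candidate in a later pair has a tally between $10u + 2j + 2$ and $11u$. Each earlier pair has passed weight at most $4R + 2$ to $s_1$, for a total of at most $6R^2 \le u$. So every sink has a tally between $12u$ and $19u + 4 < q$. It follows that $b_j$ is eliminated. This raises the tally of $a_j$ to between $q + 4j - 1$ and $q + 4j + 1$, and $a_j$ is elected. The weight passed to $s_1$ is at most 1 from $b_j$ and at most $4j+1$ from $a_j$. If $j < R$, the signal vote of $b_j$ reaches $a_{j+1}$ with weight 1, and the signal vote of $a_j$ reaches $b_{j+1}$ with weight less than 1. This completes the induction. The rest of the count does not affect the $a_j$ and $b_j$.

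\smallskip
\noindent
{\bf Meek's Method.}
Every vote has a sink in its top three positions. The sinks are continuing throughout the rounds above, so no weight gets past these positions. When a candidate $c$ is elected above, every candidate that precedes $c$ in one of the listed prefixes has already been elected or eliminated. So, by induction on the order of election, the weight that arrives at $c$ remains equal to the tally $t$ with which $c$ was elected, and the keep value of $c$ remains $q/t$. Thus $c$ passes on a $1 - q/t$ fraction of each vote, exactly as in STV. The two systems therefore have the same tallies and make the same decisions in all of these rounds.
\end{proofs}

Theorem~\ref{t:stv} now follows. Given a straight-line program, apply Lemma~\ref{l:sim}, which gives a circuit with more than 20 gates. Then apply Lemma~\ref{l:election} with $R = 1$, and let $p = a_1$. The upper bound for STV is Observation~\ref{o:upper}.

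Note that in the rounds that matter no tie has to be broken, no tally equals the quota, and at most one continuing candidate is above the quota at any time. So the result also holds for the variants of STV that require the quota to be exceeded, or that elect all candidates who reach the quota at once.

One might hope that a rounded count at least gets most of the committee right. The next theorem shows that no efficient count can guarantee this unless $\posslp \in \p$.

\begin{theorem}\label{t:approx}
Let $\epsilon > 0$. If there is a polynomial-time algorithm that, for every election, outputs $k$ candidates of which at least $(1/2 + \epsilon)k$ are elected by STV, then $\posslp \in \p$. The same holds for Meek's method.
\end{theorem}

\begin{proofs}
Apply Lemma~\ref{l:sim}, and then Lemma~\ref{l:election} with $R = \lceil 2/\epsilon \rceil G$. The winners consist of all of the $a_j$ or all of the $b_j$, together with fewer than $2G \le \epsilon k$ other candidates. So more than half of the output consists of candidates $a_j$ if $N > 0$, and of candidates $b_j$ if $N \le 0$.
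\end{proofs}

For the usual way of carrying out the count, we obtain a lower bound that needs no assumptions.

\begin{theorem}\label{t:digits}
For infinitely many $k$, there is an election with $k$ seats, $O(k)$ candidates, and $O(k^2)$ votes in which STV produces a weight whose denominator, in lowest terms, has $2^{\Omega(k)}$ bits.
\end{theorem}

\begin{proofs}
Take the circuit from the proof of Lemma~\ref{l:sim} that consists of the first two levels and $r \ge 2$ squarings, with the last pair as its outputs. It has $10r + 3$ gates. The construction of Lemma~\ref{l:election} with $R = 1$ has $k = \Theta(r)$ seats, $O(r)$ candidates, and $O(r^2)$ votes. Both $y^+$ and $y^-$ occur as weights, and $0 < y^+ - y^- \le 4^{-2^r}$. So the product of their denominators is at least $4^{2^r}$.
\end{proofs}

\section{Systems Without Eliminations}\label{sec:other}

The Enestr\"om--Phragm\'en method and EAR never eliminate a candidate, and so we need other ways to schedule the gates. For the first system, we give earlier levels more votes. This is why Lemma~\ref{l:sim} allows a different function for each level.

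\begin{theorem}
Enestr\"om--Phragm\'en-Winner is \posslp-equivalent, even if every vote approves at most two candidates.
\end{theorem}

\begin{proofs}
By Observation~\ref{o:upper}, it suffices to show hardness. Take the circuit from Lemma~\ref{l:sim}, with $G$ gates and $L \le G$ levels. The candidates are the gates, $G$ fillers, $p$, and $p'$, and there are $k = 2G + 1$ seats.

A gate $g$ in level $\ell$ has $F_\ell = 15G - 5\ell \ge 10G$ votes of its own, all of which approve $g$. For each occurrence of $g$ as an input of a gate $g'$, a separate one of these votes also approves $g'$. One vote of $y^+$ also approves $p$, and one vote of $y^-$ also approves $p'$. Each filler has two votes, which approve only that filler. Since $n \le 15G^2 + 2G$, we have $q \le n/k + 1 < 10G$. So the functions $f_\ell(s) = 1 - q/(F_\ell + s)$ are admissible.

As long as its own votes have weight 1, a gate in level $\ell$ is approved by a total weight between $F_\ell$ and $F_\ell + 4$, and $F_{\ell+1} + 4 < F_\ell$. Every candidate that is not a gate is approved by weight at most 2. No vote approves two gates in the same level. It follows by induction that the gates are elected first, level by level, and that the election of a gate gives each of its own votes a weight equal to the value of that gate.

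After the gates, the fillers are elected, since $p$ and $p'$ are approved by weights $y^+ < 1$ and $y^- < 1$. The last seat goes to $p$ if $y^+ > y^-$ and to $p'$ if $y^+ < y^-$.
\end{proofs}

EAR presents a new problem. It never compares two candidates with each other, but only compares each of them with the quota. So we need a set of votes whose weight is exactly $q + y^+ - y^-$, even though we cannot subtract. The solution is to use that each transfer removes a known amount of weight.

\begin{theorem}
EAR-Winner is \posslp-equivalent for the Hare quota and for the Droop quota.\footnote{Aziz and Lee~\cite{AL20} allow a range of quotas, and their default choice differs slightly from these two. Our proof uses that the quota is an integer.}
\end{theorem}

\begin{proofs}
Again it suffices to show hardness. Take two disjoint copies of the circuit from Lemma~\ref{l:sim}, each with $G$ gates and $L$ levels. Let $k = 5G$ and $n = k^2$. Then the Hare quota and the Droop quota are both $q = 5G$. The candidates are the $2G$ gates, $p$, $k$ fillers, and the dummies introduced below.

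A gate $g$ in level $\ell$ has $q + 1$ votes of its own, which rank $g$ in position $\ell$. For each occurrence of $g$ as an input of a gate $g'$, a separate one of these votes ranks $g'$ in position $\ell + 1$. We add {\em extra votes} to reach a total of $n$. There are $n - 2G(q+1) \ge q - G$ of them. Candidate $p$ is ranked in position $L + 1$ by exactly the following votes.
\begin{itemize}
\item One own vote of $y^+$ in the first copy.
\item All votes of the second copy, except for one own vote of $y^-$.
\item $q - G$ of the extra votes.
\end{itemize}
Every remaining position among the first $L+1$ positions of a vote is filled with a new dummy candidate. Every vote continues with the $k$ fillers, in the same order, and then with the other candidates.

Through stage $L + k + 1$, a dummy is supported by at most one vote and so is not elected. In stage $\ell \le L$, exactly the gates of level $\ell$ are elected. Their sets of supporting votes are disjoint, so the order in which this happens does not matter. By induction, the election of a gate gives each of its own votes a weight equal to the value of that gate, for the admissible function $f(s) = 1 - q/(q + 1 + s)$.

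After stage $L$, the votes of the second copy have total weight $G(q+1) - Gq = G$. So in stage $L + 1$, the weight that supports $p$ is
\[y^+ + (G - y^-) + (q - G) = q + y^+ - y^-.\]
If $y^+ > y^-$, then $p$ is elected in this stage. If $y^+ < y^-$, then the weight that supports $p$ stays below $q$ through stage $L + k + 1$. In each stage from $L+2$ on, the next filler is supported by all votes, and their total weight is $q$ times the number of open seats. So the fillers take all remaining seats, and $p$ is not elected.
\end{proofs}

\section{Polynomial-Time Cases}\label{sec:easy}

Our hard elections have many seats, contain an extremely close decision, and use multiplicative transfers. In this section we show that STV becomes easy if any one of these is missing. The first result also shows that the bound of Theorem~\ref{t:digits} is tight up to the constant in the exponent.

\begin{theorem}
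The winners for STV, Enestr\"om--Phragm\'en, and EAR can be computed in time $2^{O(k)}$ times a polynomial in the length of the input.
\end{theorem}

\begin{proofs}
Let $M$ be a common denominator of $q$ and all weights. Initially we can take $M \le k + 1$. The votes in a transfer have total weight $T/M$ for an integer $0 < T \le nM$, and their weights are multiplied by $(T - qM)/T$. So $MT$ is a common denominator afterwards, and the quantity $nM$ is at most squared. There are at most $k$ transfers, and so all numbers have $O(2^k \log(n(k+1)))$ bits.
\end{proofs}

Next we consider rounding. A {\em $\delta$-rounded count} is an STV count in which, after each transfer, each changed weight is replaced by a nonnegative number within $\delta$ of it. For a round that is decided by tallies, consider the distance between the highest tally and $q$, and the distances between the tally of the chosen candidate and the tallies of the other continuing candidates. The {\em margin} of a count is the smallest of these numbers over all such rounds.

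\begin{theorem}
If the exact STV count or a $\delta$-rounded count has margin greater than $kn\delta$, then the two counts make the same decisions. So if the exact count has margin at least $2^{-b}$, for a positive integer $b$ that need not be given, then the STV winners can be computed in time polynomial in $b$ and the length of the input.
\end{theorem}

\begin{proofs}
We first show that a transfer does not amplify errors, using the argument of Crandall and Tartar~\cite{CT80}. For a nonnegative vector $w$ with $\|w\|_1 \ge q$, let $\tau(w) = (1 - q/\|w\|_1)w$. The map $\tau$ is coordinatewise monotone, and $\|\tau(w)\|_1 = \|w\|_1 - q$. Given two such vectors $w$ and $w'$, let $z$ be their coordinatewise maximum. Then
\begin{align*}
\|\tau(w) - \tau(w')\|_1 &\le \|\tau(z) - \tau(w)\|_1 + \|\tau(z) - \tau(w')\|_1\\
&= (\|z\|_1 - \|w\|_1) + (\|z\|_1 - \|w'\|_1) = \|w - w'\|_1.
\end{align*}
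So as long as the two counts make the same decisions, each transfer increases the $\ell_1$-distance between their weight vectors by at most $n\delta$, and this distance stays at most $kn\delta$. Different candidates hold disjoint sets of votes. So each tally, and each difference of two tallies, differs between the counts by at most $kn\delta$. The first statement follows by induction on the rounds.

For the second statement, round down to multiples of $\delta$, for $\delta = 1/2, 1/4, \ldots$, until the rounded count has margin greater than $kn\delta$. Its winners are then correct. This happens at the latest when $2kn\delta < 2^{-b}$.
\end{proofs}

Finally, we can change the transfer itself. Suppose that an elected candidate holds $m$ votes of total weight $t$. The {\em unweighted inclusive Gregory} transfer gives each of them weight $(t - q)/m$~\cite{FM03}. The {\em equal deduction} transfer replaces each weight $w$ by $\max(0, w - \rho)$, where $\rho$ is the least number for which the total weight drops by $q$. This is the principle behind Warren's method~\cite{War94} and the Method of Equal Shares~\cite{PS20}.

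\begin{observation}
STV-Winner is in \p\ for unweighted inclusive Gregory transfers and for equal deduction transfers.
\end{observation}

\begin{proofs}
In the second case, $\rho$ can be found by sorting the weights. It equals $q$ minus the sum of the weights below $\rho$, divided by the number of remaining votes of the candidate. So in both cases a transfer divides only by an integer between 1 and $n$. The weights stay in $[0,1]$ and have a common denominator of at most $(k+1)n^k$.
\end{proofs}

\section{Conclusions and Future Work}

Scaling down the votes of an elected candidate is a simple step, but a sequence of such steps can simulate arbitrary exact arithmetic. As a result, the winner problems for STV, the Enestr\"om--Phragm\'en method, and EAR are in \p\ if and only if \posslp\ is. Statements that these systems run in polynomial time should therefore specify unit-cost arithmetic, rounding, or a different transfer.

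Several questions remain open. The keep values in Meek's method are solutions of polynomial equations and need not be rational. Is Meek-Winner nevertheless in $\p^{\posslp}$? Our elections also use many different votes. Does STV-Winner remain hard when the number of distinct votes is bounded by a constant, or when the votes are single-peaked?

\end{document}
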